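\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[tmargin=35mm,bmargin=30mm,hmargin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\FPdim}{\mathsf{FPdim}}
\newcommand{\sttilt}{\operatorname{\mathsf{\tau\text{-}tiltp}}}
\renewcommand{\mod}{\mathsf{mod}\,}
\newcommand{\rep}{\mathsf{rep}\,}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\soc}{\operatorname{soc}\nolimits}
\newcommand{\free}{\Bbbk\langle x,y\rangle}
\newcommand{\link}{\rightsquigarrow}

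\begin{document}
\title[Optimal bounds for the FP dimension]{Optimal bounds for the Frobenius--Perron dimension of finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give optimal bounds for the Frobenius--Perron dimension of a finite-dimensional algebra. First, we show that it exceeds the largest dimension of a self-extension space of a brick by at most $1+\sqrt{3}$ if the algebra is $\tau$-tilting finite, and by at most $3$ if the algebra is not strictly wild. Both constants are attained. Secondly, we show that it vanishes exactly for representation-directed algebras, and that it lies between one and two for every algebra of tame representation type. Thirdly, we answer a question of Adachi and Kase on Brauer tree algebras.
\end{abstract}
\maketitle

\section{Introduction}

Chen, Gao, Wicks, Zhang, Zhang and Zhu \cite{CGWZ19} extended the Frobenius--Perron dimension from fusion categories to linear categories with an endofunctor. For a finite-dimensional algebra $A$, their construction gives the invariant
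\[
\FPdim(A):=\sup\{\rho(Q_{\mathcal S})\mid \text{$\mathcal S$ is a finite semibrick in $\mod A$}\},
\]
where $\rho(Q_{\mathcal S})$ is the spectral radius of the Ext-quiver of $\mathcal S$. They proved that a path algebra has Frobenius--Perron dimension $0$, $1$ or $\infty$ according as it is of finite, tame or wild representation type. Further computations are found in \cite{W19,CC23,CC24,Mi26}.

Adachi and Kase obtained general bounds for $\tau$-tilting finite algebras. They attach a combinatorial number $\FPdim(\sttilt(A))$ to the lattice of $\tau$-tilting pairs. Put
\[
d_b=d_b(A):=\sup\{\dim_\Bbbk\Ext^1_A(X,X)\mid \text{$X$ is a brick in $\mod A$}\}.
\]

\begin{theorem}[{\cite[Theorems 3.5 and 4.1]{AK25}}]\label{thm:AK}
Let $A$ be a $\tau$-tilting finite algebra.
\begin{itemize}
\item[(1)] $\max\{\FPdim(\sttilt(A)),d_b\}\leq\FPdim(A)\leq\FPdim(\sttilt(A))+d_b$.
\item[(2)] If $A$ is tame, then $\FPdim(A)\leq2$. If $A$ is representation-finite, then $\FPdim(A)<2$.
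\end{itemize}
\end{theorem}

In this paper, we replace the lattice term in (1) by an optimal absolute constant, and we remove the assumption of $\tau$-tilting finiteness from both (1) and (2).

Our first aim is to find the constants.

\begin{theorem}[Theorem \ref{thm:finite}]
Every $\tau$-tilting finite algebra $A$ satisfies
\[
\FPdim(\sttilt(A))\leq1+\sqrt3\quad\text{and}\quad\FPdim(A)\leq d_b+1+\sqrt3.
\]
For each $d\geq0$, both equalities hold for some $\tau$-tilting finite algebra with $d_b=d$.
\end{theorem}

The extremal algebras have six simple modules and are built from the Fano plane. For an arbitrary algebra, the role of the lattice term is played by
\[
\FPdim^\circ(A):=\sup\{\rho(Q^\circ_{\mathcal S})\mid \text{$\mathcal S$ is a finite semibrick in $\mod A$}\},
\]
where $Q^\circ$ denotes the quiver $Q$ with its loops deleted. Mousavand and Paquette showed that, unless $A$ is strictly wild, each vertex of $Q_{\mathcal S}^\circ$ has at most four direct successors and at most four direct predecessors \cite[proof of Proposition 3.2]{MP26}. Their argument yields $\FPdim^\circ(A)\leq4$. The optimal constant turns out to be $3$.

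\begin{theorem}[Theorem \ref{thm:general}]
An algebra $A$ is strictly wild if and only if $\FPdim^\circ(A)>3$. If $A$ is not strictly wild, then
\[
d_b\leq\FPdim(A)\leq d_b+3.
\]
Among the algebras with $d_b=d<\infty$, the largest Frobenius--Perron dimension is $1+\sqrt3$ if $d=0$, and $d+3$ if $d\geq1$.
\end{theorem}

Our second aim is to extend the trichotomy for path algebras to arbitrary algebras. Chen and Chen \cite{CC23} proved that representation-directed algebras have Frobenius--Perron dimension zero. Miyamoto \cite{Mi26} obtained the value one for a class of tame algebras containing the tame concealed and the tubular algebras. We prove the converse of the former result and bound the dimension of all tame algebras.

\begin{theorem}[Theorems \ref{thm:zero} and \ref{thm:tame}]\label{thm:intro-type}
The following statements hold for any algebra $A$.
\begin{itemize}
\item[(1)] $\FPdim(A)=0$ if and only if $A$ is representation-directed. Otherwise $\FPdim(A)\geq1$.
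\item[(2)] If $A$ is of tame representation type, then $1\leq\FPdim(A)\leq2$. The values taken by tame algebras are dense in the interval $[1,2]$.
\end{itemize}
\end{theorem}

One part of the trichotomy is not completely settled here. Our results show that $\FPdim(A)=\infty$ if and only if $A$ is strictly wild or $d_b=\infty$. We have not been able to decide whether $d_b=\infty$ forces $A$ to be strictly wild (Question \ref{q:wild}).

Our third aim is to give an affirmative answer to \cite[Question 3.8]{AK25}.

\begin{theorem}[Theorem \ref{thm:brauer}]
Among the multiplicity-free Brauer tree algebras with $n\geq2$ edges, the star has the smallest Frobenius--Perron dimension and the line has the largest. The latter is $2\cos(\frac{\pi}{n+1})$.
\end{theorem}

\subsection*{Notation and convention}
The field $\Bbbk$ is algebraically closed. Algebras are basic and finite-dimensional over $\Bbbk$, except for the free algebra $\free$, and modules are finite-dimensional right modules. Tame algebras are understood to be representation-infinite. We write $\ell(X)$ for the length of a module $X$ and $S(i)$ for the simple module at a vertex $i$. Quivers are finite, subquivers need not be full, and Dynkin diagrams are simply-laced.

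\section{Preliminaries}

In this section, we collect facts on spectral radii and representation type. We then relate representations of Ext-quivers to modules.

\subsection{Spectral radii of quivers}
The spectral radius $\rho(Q)$ of a quiver $Q$ is that of its adjacency matrix $M(Q)$. It is the maximum of the spectral radii of the strongly connected components, it does not increase on passing to a subquiver, and it is at least one if $Q$ has an oriented cycle. We also use the standard fact that a non-negative matrix $M$ has spectral radius at most $\lambda$ whenever $Mx\leq\lambda x$ for a vector $x$ with positive entries.

The \emph{separated quiver} $Q^s$ has two vertices $i^+,i^-$ for each vertex $i$ of $Q$, and an arrow $i^+\to j^-$ for each arrow $i\to j$ of $Q$. Let $G(Q)$ be its underlying graph. The adjacency matrix of $G(Q)$ is $\left[\begin{smallmatrix}0&M\\M^{T}&0\end{smallmatrix}\right]$ with $M=M(Q)$, so its spectral radius is the operator norm of $M$. Hence
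\begin{equation}\label{eq:norm}
\rho(Q)\leq\rho(G(Q)).
\end{equation}
The use of this norm is taken from \cite[Proposition 4.4]{AK25}.

A quiver is \emph{bipartite} if all its vertices are sources or sinks. The bipartite subquivers of $Q$ correspond to the subquivers of $Q^s$ that never contain both $i^+$ and $i^-$. These are the single subquivers of \cite{Ad16}.

A connected graph or quiver is \emph{wild} if it is neither Dynkin nor extended Dynkin. Recall that a connected graph is non-Dynkin if and only if it contains an extended Dynkin diagram, and is wild if and only if it contains one properly. Dynkin and extended Dynkin diagrams have spectral radius at most two.

\subsection{Frobenius--Perron dimension and representation type}
A \emph{brick} is a module with endomorphism ring $\Bbbk$. A \emph{semibrick} is a set of bricks with no non-zero morphisms between distinct members. The \emph{Ext-quiver} $Q_{\mathcal S}$ of a finite semibrick $\mathcal S$ has vertex set $\mathcal S$ and $\dim_\Bbbk\Ext^1_A(X,Y)$ arrows from $X$ to $Y$.

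We have $M(Q_{\mathcal S}^\circ)\leq M(Q_{\mathcal S})\leq M(Q^\circ_{\mathcal S})+d_bE$ entrywise, where $E$ is the identity matrix. As in \cite[Theorem 3.5]{AK25}, this gives
\begin{equation}\label{eq:basic}
\max\{\FPdim^\circ(A),d_b\}\leq\FPdim(A)\leq\FPdim^\circ(A)+d_b
\end{equation}
for every algebra $A$. An algebra is $\tau$-tilting finite if and only if it has only finitely many bricks up to isomorphism \cite[Theorem 1.4]{DIJ19}. In that case, \cite[Proposition 3.4]{AK25} gives
\begin{equation}\label{eq:lattice}
\FPdim(\sttilt(A))=\FPdim^\circ(A).
\end{equation}

Consider functors $-\otimes U\colon\mod\free\to\mod A$, where the bimodule $U$ is free of finite rank over $\free$. The algebra $A$ is \emph{wild} if some such functor preserves indecomposables and reflects isomorphism classes. It is \emph{strictly wild} if some such functor is fully faithful. Tame algebras are not wild, and path algebras of wild acyclic quivers are strictly wild; see \cite[Chapters XVIII and XIX]{SS07}.

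Note that an exact fully faithful functor preserves semibricks and is injective on $\Ext^1$. The next lemma is known; see \cite[Lemma 7.5]{CGWZ19} and \cite[Remark 3.3]{MP26}.

\begin{lemma}\label{lem:swild}
If $A$ is strictly wild, then $\FPdim^\circ(A)=d_b=\infty$.
\end{lemma}

\begin{proof}
Modules $X,Y$ over $\free$ satisfy
\begin{equation}\label{eq:euler}
\dim\Ext^1(X,Y)=\dim\Hom(X,Y)+\dim X\cdot\dim Y.
\end{equation}
Thus any $r$ distinct one-dimensional modules form a semibrick $\mathcal S$ with $\rho(Q_{\mathcal S}^\circ)=r-1$. A simple module of dimension $r$ has a self-extension space of dimension $r^2+1$. Both exist for every $r$, and we transport them to $\mod A$.
\end{proof}

\subsection{Representations of Ext-quivers}
The following construction is a form of Ringel's process of simplification \cite{R76}. It is used for stars in \cite[Proposition 3.2]{MP26}.

\begin{proposition}\label{prop:embed}
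Let $\mathcal S$ be a finite semibrick in $\mod A$ and $Q:=Q_{\mathcal S}$.
\begin{itemize}
\item[(1)] If $Q$ has a bipartite subquiver of extended Dynkin type, then $A$ has infinitely many bricks of the same dimension, and $d_b\geq1$.
\item[(2)] If $Q$ has a wild bipartite subquiver, then $A$ is strictly wild.
\item[(3)] If $Q^s$ has a wild connected component, then $A$ is wild.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\mathcal S=\{X_i\}$ and let $\Delta$ be any subquiver of $Q^s$. Choose derivations $\delta_\alpha\colon A\to\Hom_\Bbbk(X_i,X_j)$, one for each arrow $\alpha\colon i\to j$ of $Q$, whose classes form a basis of $\Ext^1_A(X_i,X_j)$. For $V\in\rep\Delta$, put
\[
V^+:=\bigoplus_{i^+\in\Delta_0}V_{i^+}\otimes X_i,\qquad V^-:=\bigoplus_{j^-\in\Delta_0}V_{j^-}\otimes X_j.
\]
The derivation $\sum_\alpha V_\alpha\otimes\delta_\alpha$ defines a module $\Phi V$ on the vector space $V^-\oplus V^+$, together with an exact sequence
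\[
\eta_V\colon\ 0\to V^-\to\Phi V\to V^+\to0.
\]
This gives an exact functor $\Phi\colon\rep\Delta\to\mod A$. It is the tensor product with a bimodule that is projective over $\Bbbk\Delta$. Since projective $\free$-modules are free, $\Phi$ may be composed with the functors in the definition of wildness.

Let $f\colon\Phi V\to\Phi W$ be a morphism, and let $g\colon V^-\to W^+$ be the induced map. Since $\mathcal S$ is a semibrick, $g$ is given by linear maps $g_i\colon V_{i^-}\to W_{i^+}$. Suppose that $g=0$. Then $f$ induces maps $f^\pm\colon V^\pm\to W^\pm$ with $(f^-)_*\eta_V=(f^+)^*\eta_W$. The classes $[\delta_\alpha]$ are linearly independent, so this equation says that $f^+$ and $f^-$ come from a morphism $\bar f\colon V\to W$. The assignment $f\mapsto\bar f$ respects composition and satisfies $\overline{\Phi h}=h$. If $\bar f=0$, then $f$ factors through a map $V^+\to W^-$.

Assume that $\Delta$ comes from a bipartite subquiver of $Q$. Then there are no non-zero maps $V^-\to W^+$ or $V^+\to W^-$, so $\Phi$ is fully faithful. This proves (2). It also proves (1), because an extended Dynkin quiver has infinitely many bricks with the same dimension vector, each having a non-split self-extension.

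For (3), let $\Delta$ be a wild component of $Q^s$, and assume that $W$ has no simple direct summand. As $g$ lifts to $\Phi W$, we have $g^*\eta_W=0$. This means that $W_\alpha g_i=0$ for all arrows $\alpha$ starting at $i^+$. By the assumption on $W$, these maps $W_\alpha$ have no common kernel, and so $g=0$. Consequently, on representations without simple summands, $\Phi V\cong\Phi W$ implies $V\cong W$. Moreover, $\End_A(\Phi W)\to\End(W)$ is surjective and its kernel has square zero, so $\Phi$ preserves indecomposability of such representations.

Finally, take a fully faithful functor $\Psi\colon\mod\free\to\rep\Delta$ as in the definition of strict wildness. By \eqref{eq:euler}, $\Psi$ sends each indecomposable module to an indecomposable representation with a non-split self-extension, which cannot be simple. Therefore $\Phi\Psi$ shows that $A$ is wild.
\end{proof}

\section{Frobenius--Perron dimension and self-extensions of bricks}

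In this section, we prove the following two theorems.

\begin{theorem}\label{thm:finite}
The following statements hold.
\begin{itemize}
\item[(1)] If $A$ has only finitely many bricks of each dimension, then $\FPdim^\circ(A)\leq1+\sqrt3$. In particular, if $A$ is $\tau$-tilting finite, then
\[
\FPdim(\sttilt(A))\leq1+\sqrt3\quad\text{and}\quad\FPdim(A)\leq d_b+1+\sqrt3.
\]
\item[(2)] For each $d\geq0$, there is a $\tau$-tilting finite algebra with $d_b=d$ for which both equalities hold.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:general}
The following statements hold.
\begin{itemize}
\item[(1)] If $A$ is strictly wild, then $\FPdim^\circ(A)=\infty$. Otherwise $\FPdim^\circ(A)\leq3$ and $d_b\leq\FPdim(A)\leq d_b+3$.
\item[(2)] The maximum of $\FPdim(A)$ over all algebras with $d_b=d<\infty$ is $1+\sqrt3$ if $d=0$, and $d+3$ if $d\geq1$.
\end{itemize}
\end{theorem}

\subsection{Two extremal problems for quivers}
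By Proposition \ref{prop:embed}, the upper bounds reduce to statements on quivers with restricted bipartite subquivers.

\begin{lemma}\label{lem:dynkin}
Let $Q$ be a quiver without loops that has no bipartite subquiver of extended Dynkin type. Then $\rho(Q)\leq1+\sqrt3$.
\end{lemma}

\begin{proof}
Since $\tilde{\mathsf A}_1$ and $\tilde{\mathsf D}_4$ are excluded, $G:=G(Q)$ has no multiple edges and all its degrees are at most three. We claim that each vertex of degree three has a neighbour of degree at most two.

Suppose not. Replacing $Q$ by its opposite if necessary, we find a vertex $i$ with direct successors $j_1,j_2,j_3$, each of which is the target of three arrows. Six of these nine arrows do not start at $i$. No two of the six have the same source $k$, for otherwise the sources $i,k$ and the two targets would form a bipartite subquiver of type $\tilde{\mathsf A}_3$. Hence at least three of the six start at distinct vertices $k_1,k_2,k_3$ outside $\{i,j_1,j_2,j_3\}$. If two of these three arrows have the same target, then together with the arrows from $i$ they form a bipartite subquiver of type $\tilde{\mathsf D}_5$. If the three targets are distinct, we obtain one of type $\tilde{\mathsf E}_6$. This proves the claim.

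Put $x(v):=1$ if $v$ has degree three, and $x(v):=\sqrt3-1$ otherwise. If $v$ has degree three, the sum of $x$ over its neighbours is at most $2+(\sqrt3-1)=(1+\sqrt3)x(v)$. For any other $v$, the sum is at most $2=(1+\sqrt3)x(v)$. Thus $\rho(G)\leq1+\sqrt3$, and we conclude by \eqref{eq:norm}.
\end{proof}

\begin{lemma}\label{lem:euclid}
Let $Q$ be a quiver without loops that has no wild bipartite subquiver. Then $\rho(Q)\leq3$.
\end{lemma}

\begin{proof}
Suppose there are two arrows from $i$ to $j$. Then no further arrow starts at $i$ or ends at $j$, since it would give a connected bipartite subquiver properly containing $\tilde{\mathsf A}_1$. So a multiple edge of $G:=G(Q)$ forms a whole component, and that component has spectral radius two. We discard such components and the isolated vertices.

All remaining degrees are at most four, because a star with five arms is wild. We claim that the degrees of the neighbours of a vertex of degree four add up to at most eight. By symmetry, we may take this vertex to be $i^+$, where $i$ has direct successors $j_1,\dots,j_4$. Consider an arrow $k\to j_a$ with $k\neq i$. Then $k\in\{j_1,\dots,j_4\}$, since otherwise we obtain a connected bipartite subquiver properly containing $\tilde{\mathsf D}_4$. Moreover, no $j_c$ is the source of two such arrows. Indeed, suppose there are arrows $j_c\to j_a$ and $j_c\to j_b$, and let $j_e$ be the fourth successor of $i$. Then the sources $i,j_c$ and the sinks $j_a,j_b,j_e$ span a connected bipartite subquiver properly containing $\tilde{\mathsf A}_3$. Hence at most $4+4$ arrows end in $\{j_1,\dots,j_4\}$, as claimed.

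Put $x(v):=\min\{\deg v,3\}$. If $\deg v\leq3$, the sum of $x$ over the neighbours of $v$ is at most $3\deg v=3x(v)$. If $\deg v=4$, it is at most $8<3x(v)$. Thus $\rho(G)\leq3$, and we conclude by \eqref{eq:norm}.
\end{proof}

Both lemmas are best possible.

\begin{example}\label{ex:K}
Let $K$ be the quiver with four vertices and one arrow $i\to j$ for each ordered pair $i\neq j$. Then $\rho(K)=3$. A connected bipartite subquiver of $K$ has at most four vertices and no multiple arrows, so it is Dynkin or of type $\tilde{\mathsf A}_3$.
\end{example}

\begin{example}\label{ex:F}
Let $F$ be the quiver with vertex set $\mathbb Z/4\mathbb Z\sqcup\{u_0,u_1\}$ and the following sixteen arrows.
\[
\begin{array}{c||c|c|c|c|c|c}
\text{source}&0&1&2&3&u_0&u_1\\\hline
\text{targets}&1,2,u_1&2,3,u_0&3,0,u_1&0,1,u_0&0,2&1,3
\end{array}
\]
The graph $G(F)$ is the incidence graph of the Fano plane with an incident point and line removed. We read the index of $u$ modulo two. The vector with entries $1$ on $\mathbb Z/4\mathbb Z$ and $\sqrt3-1$ on $\{u_0,u_1\}$ is a positive eigenvector of $M(F)$, and it gives $\rho(F)=1+\sqrt3$.

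We check that $F$ has no bipartite subquiver of extended Dynkin type. There are six vertices and no multiple arrows, so only four types need to be considered.
\begin{itemize}
\item Type $\tilde{\mathsf A}_3$. By the table, two distinct vertices have at most one common direct successor.
\item Type $\tilde{\mathsf D}_4$. The vertices in $\mathbb Z/4\mathbb Z$ have three direct successors and three direct predecessors. The vertices $u_0,u_1$ have two of each.
\item Type $\tilde{\mathsf D}_5$. The central arrow $i\to j$ would have $i,j\in\mathbb Z/4\mathbb Z$. The subquiver would contain all direct successors of $i$ as sinks and all direct predecessors of $j$ as sources. This is impossible because of the paths $i\to u_{i+1}\to i+1$ and $i\to i+1\to i+2$.
\item Type $\tilde{\mathsf A}_5$. The six vertices would split into three sources and three sinks, each lying on two arrows. If $u_0$ is a source, then $0,2$ are sinks. These are the only direct predecessors of $u_1$, so $u_1$ is a source and $1,3$ are also sinks. This gives four sinks. The same argument applies with $u_0$ and $u_1$ interchanged. If both are sinks, then $0,1,2,3$ are four sources.
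\end{itemize}
\end{example}

\subsection{Extremal algebras}
To pass from these quivers to algebras, we use the description of bricks over radical square zero algebras that underlies \cite{Ad16}. We also keep track of self-extensions.

\begin{lemma}\label{lem:rsz}
Let $A$ be a radical square zero algebra with Gabriel quiver $Q$, and let $X$ be a non-simple brick. Then $X$ is a brick over $\Bbbk\Delta$ for some bipartite subquiver $\Delta$ of $Q$, and $\Ext^1_A(X,X)\cong\Ext^1_{\Bbbk\Delta}(X,X)$.
\end{lemma}

\begin{proof}
Since $X$ is indecomposable and not simple, we have $\rad X=\soc X$. Let $I^+$ and $I^-$ be the supports of $X/\rad X$ and $\soc X$ respectively. They are disjoint, because $X$ is a brick. Let $\Delta$ consist of the vertices in $I^+\sqcup I^-$ and all arrows from $I^+$ to $I^-$. Then $X$ is a representation of $\Delta$. For $i\in I^+$ and $j\in I^-$, the maps
\[
X_i\to\bigoplus_{(\alpha\colon i\to j')\in\Delta_1}X_{j'}\qquad\text{and}\qquad\bigoplus_{(\alpha\colon i'\to j)\in\Delta_1}X_{i'}\to X_j
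\]
are injective and surjective respectively. By the snake lemma, the same holds for the middle term $Y$ of any self-extension of $X$. As $\rad^2A=0$, every arrow ending in $I^+$ or starting in $I^-$ acts as zero on $Y$. Hence $Y$ is also a representation of $\Delta$.
\end{proof}

For a quiver $Q$ without loops and $d\geq0$, we add $d$ loops at each vertex of $Q$. Let $A(Q,d)$ be the radical square zero algebra of the resulting quiver. Adding loops creates no new bipartite subquivers. The semibrick of simple modules shows that
\begin{equation}\label{eq:lower}
\FPdim^\circ(A(Q,d))\geq\rho(Q)\quad\text{and}\quad\FPdim(A(Q,d))\geq\rho(Q)+d.
\end{equation}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(1) By Proposition \ref{prop:embed}(1), Lemma \ref{lem:dynkin} applies to $Q^\circ_{\mathcal S}$ for every finite semibrick $\mathcal S$. The second assertion follows from \eqref{eq:basic} and \eqref{eq:lattice}.

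(2) Let $A:=A(F,d)$. By Example \ref{ex:F}, every bipartite subquiver of $F$ is a disjoint union of Dynkin quivers. By Lemma \ref{lem:rsz} and Gabriel's theorem, $A$ has finitely many bricks, and the non-simple ones have no non-split self-extensions. Thus $A$ is $\tau$-tilting finite and $d_b=d$. The equalities follow from \eqref{eq:lower} and (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) The strictly wild case is Lemma \ref{lem:swild}. Otherwise, Proposition \ref{prop:embed}(2) and Lemma \ref{lem:euclid} give $\FPdim^\circ(A)\leq3$, and we apply \eqref{eq:basic}.

(2) Suppose $d_b=0$. Then Proposition \ref{prop:embed}(1), Lemma \ref{lem:dynkin} and \eqref{eq:basic} give $\FPdim(A)\leq1+\sqrt3$. Equality holds for $A(F,0)$.

Now let $d\geq1$. An algebra with $d_b=d$ is not strictly wild by Lemma \ref{lem:swild}, so $\FPdim(A)\leq d+3$ by (1). A brick $X$ over a Dynkin or extended Dynkin quiver satisfies $\dim\Ext^1(X,X)\leq1$, since the Tits form is non-negative. Hence $A(K,d)$ has $d_b=d$ by Example \ref{ex:K} and Lemma \ref{lem:rsz}. It attains the bound by \eqref{eq:lower}.
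\end{proof}

By Theorem \ref{thm:general}(1), an affirmative answer to the following question is equivalent to the statement that $\FPdim(A)=\infty$ only for strictly wild algebras.

\begin{question}\label{q:wild}
Is $d_b$ finite for every algebra that is not strictly wild?
\end{question}

The answer is affirmative for $\tau$-tilting finite algebras, and for tame algebras by Theorem \ref{thm:tame} below. It is also affirmative for radical square zero algebras, by Proposition \ref{prop:embed}(2) and Lemma \ref{lem:rsz}. We leave the general case open.

\section{Algebras of Frobenius--Perron dimension zero}

A \emph{cycle} in $\mod A$ is a sequence $X_1\to\cdots\to X_r\to X_1$, with $r\geq1$, of non-zero non-isomorphisms between indecomposable modules. The algebra $A$ is \emph{representation-directed} if no cycle exists. Such algebras are representation-finite \cite[IX.3.4]{ASS06}. The aim of this section is the following result.

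\begin{theorem}\label{thm:zero}
The following statements are equivalent for an algebra $A$.
\begin{itemize}
\item[(1)] $A$ is representation-directed.
\item[(2)] $\FPdim(A)=0$.
\item[(3)] $\FPdim(A)<1$.
\end{itemize}
In particular, every representation-infinite algebra satisfies $\FPdim(A)\geq1$.
\end{theorem}

We will turn a cycle into an oriented cycle in an Ext-quiver by exchanging morphisms for extensions between smaller modules.

\begin{definition}
Let $X,Y$ be indecomposable modules. A \emph{link} $X\link Y$ is a non-zero element of $\Hom_A(X,Y)$ or of $\Ext^1_A(Y,X)$. A \emph{circuit} is a sequence of links $X_1\link\cdots\link X_r\link X_1$, with $r\geq1$, not all of which are isomorphisms. Its \emph{weight} is $\sum_{i=1}^r3^{\ell(X_i)}$.
\end{definition}

\begin{lemma}\label{lem:reduce}
If some link of a circuit is a non-invertible morphism, then there is a circuit of smaller weight.
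\end{lemma}

\begin{proof}
Let $f\colon X\to Y$ be such a link. The standard duality reverses circuits and preserves weights, so we may assume that $f$ is not injective. Choose an indecomposable direct summand $I$ of the image of $f$. We obtain an inclusion $\iota\colon I\to Y$ and an exact sequence
\[
0\to N\to X\xrightarrow{p}I\to0
\]
with $N\neq0$. Each indecomposable summand $N'$ of $N$ satisfies $\Ext^1_A(I,N')\neq0$. Otherwise the projection $N\to N'$ would extend to $X$, and $N'$ would be a proper direct summand of $X$. So there is a link $N'\link I$ given by an extension.

We claim that every link $W\link X$ gives rise to one of the following:
\begin{itemize}
\item[(a)] a link $W\link I$ that is not an isomorphism;
\item[(b)] a link $W\link N'$ for some indecomposable summand $N'$ of $N$.
\end{itemize}
First let the link be a morphism $g\colon W\to X$. If $pg\neq0$, we are in case (a), since $p$ does not split. If $pg=0$, then $g$ maps into $N$ and we are in case (b). If the link is an extension, the claim follows from the exact sequence
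\[
\Ext^1_A(I,W)\to\Ext^1_A(X,W)\to\Ext^1_A(N,W).
\]

Suppose $r\geq2$. We apply the claim to the link preceding $f$, and replace $W\link X\link Y$ by
\[
W\link I\link Y\qquad\text{or}\qquad W\link N'\link I\link Y.
\]
Suppose $r=1$, so that $Y=X$. We apply the claim to $\iota$, and obtain $I\link I$ or $I\link N'\link I$. In every case, one of the new links is not an isomorphism, so the result is a circuit. The module $X$ has been replaced by at most two modules of smaller length, so the weight has decreased.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
The implication (1)$\Rightarrow$(2) is \cite[Corollary 4.3]{CC23}, and (2)$\Rightarrow$(3) is trivial.

Assume that $A$ is not representation-directed. Every cycle is a circuit, so there is a circuit $X_1\link\cdots\link X_r\link X_1$ of minimal weight. Suppose that $f\colon X_i\to X_j$ is a non-zero non-isomorphism, where possibly $i=j$. We follow the circuit from $X_j$ to $X_i$, using no link if $i=j$, and return by $f$. The resulting circuit has no greater weight, and Lemma \ref{lem:reduce} applied to it contradicts minimality.

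Hence the isomorphism classes of the $X_i$ form a semibrick $\mathcal S$. Each link of the circuit is an isomorphism or an extension, and at least one is an extension. Therefore $Q_{\mathcal S}$ has an oriented cycle, and $\FPdim(A)\geq1$.
\end{proof}

\section{Frobenius--Perron dimension of tame algebras}

In this section, we remove the assumption of $\tau$-tilting finiteness from the tame case of Theorem \ref{thm:AK}(2). We also show that no subinterval of $[1,2]$ can be excluded.

\begin{theorem}\label{thm:tame}
The following statements hold.
\begin{itemize}
\item[(1)] Every tame algebra $A$ satisfies $1\leq\FPdim(A)\leq2$.
\item[(2)] For each rational number $q$ with $0<q\leq1$, there is a tame algebra $A$ with $\FPdim(A)=2^q$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) The lower bound is Theorem \ref{thm:zero}. Let $\mathcal S$ be a finite semibrick. By Proposition \ref{prop:embed}(3), each component of $G(Q_{\mathcal S})$ is Dynkin or extended Dynkin. Thus $\rho(Q_{\mathcal S})\leq2$ by \eqref{eq:norm}.

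(2) Write $q=a/n$ with $n\geq3$. Let $Q$ be obtained from the oriented cycle on $\mathbb Z/n\mathbb Z$, with arrows $i\to i+1$, by doubling $a$ of its arrows. Let $A$ be the radical square zero algebra of $Q$. The components of $Q^s$ are of types $\mathsf A_2$ and $\tilde{\mathsf A}_1$, and the latter type occurs. Hence $A$ is tame. Since $M(Q)^n=2^aE$, we have $\FPdim(A)\geq\rho(Q)=2^q$.

The shape of $Q^s$ shows that, for a non-simple indecomposable module $X$, there is an $i$ such that the top of $X$ is a power of $S(i)$ and its socle is a power of $S(i+1)$. We then say that $X$ has type $i$. The syzygy of such a module is a direct sum of copies of $S(i+1)$.

Let $X$ be a member of type $i$ of a finite semibrick $\mathcal S$, and let $Y\in\mathcal S$ satisfy $\Ext^1_A(X,Y)\neq0$. Then $S(i+1)$ embeds in $Y$. We have $Y\not\cong S(i+1)$ because $S(i+1)$ embeds in $X$. So $Y$ also has type $i$.

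It follows that each strongly connected component of $Q_{\mathcal S}$ consists either of simple modules or of modules of a single type. In the first case, it is a subquiver of $Q$. In the second case, it is the Ext-quiver of a semibrick over the path algebra of type $\mathsf A_2$ or $\tilde{\mathsf A}_1$, so its spectral radius is at most one by \cite[Theorem 0.3]{CGWZ19}. Therefore $\FPdim(A)=2^q$.
\end{proof}

\section{Frobenius--Perron dimension of Brauer tree algebras}

Let $G$ be a plane tree with $n\geq2$ edges and $A_G$ its multiplicity-free Brauer tree algebra. The vertices of the Gabriel quiver $Q_G$ are the edges of $G$. Each vertex of $G$ of valency at least two contributes an oriented cycle through the edges incident with it, and there are no other arrows. We write $A_{\mathrm{star}}$ and $A_{\mathrm{line}}$ for the algebras of the star and the line with $n$ edges.

\begin{theorem}\label{thm:brauer}
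We have
\[
1=\FPdim(A_{\mathrm{star}})\leq\FPdim(A_G)\leq\FPdim(A_{\mathrm{line}})=2\cos\Bigl(\frac{\pi}{n+1}\Bigr).
\]
\end{theorem}

We first reduce the problem to Gabriel quivers.

\begin{lemma}\label{lem:brauer-sub}
For each semibrick $\mathcal S$ in $\mod A_G$, there is a plane tree $G'$ with $n$ edges such that $Q_{\mathcal S}$ is a subquiver of $Q_{G'}$.
\end{lemma}

\begin{proof}
The algebra $A:=A_G$ is representation-finite, and so it is $\tau$-tilting finite. By \cite[Corollary 2.15]{AK25}, $Q_{\mathcal S}$ is the Gabriel quiver of a factor algebra of $\End_A(M)$ for some basic $\tau$-tilting pair $(M,P)$. By \cite[Theorem 3.2]{AIR14}, we have $M=H^0(T)$ for a basic two-term silting complex $T$. Every endomorphism of $M$ lifts to $T$, so $\End_A(M)$ is a factor algebra of $B:=\End(T)$.

Since $A$ is symmetric, $T$ is a tilting complex \cite[Example 2.8]{AI12}, and $B$ is derived equivalent to $A$. The class of multiplicity-free Brauer tree algebras with $n$ edges is closed under derived equivalence \cite{GR79,Ri89,Ri91}. Thus $B\cong A_{G'}$ for some $G'$ with $n$ edges.
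\end{proof}

\begin{lemma}\label{lem:brauer-rho}
We have $\rho(Q_G)\leq\lambda:=2\cos\varphi$, where $\varphi:=\frac{\pi}{n+1}$.
\end{lemma}

\begin{proof}
For $0\leq m\leq n-1$, put
\[
g_m:=\frac{\sin m\varphi}{\sin(m+1)\varphi}=\cos\varphi-\sin\varphi\,\cot(m+1)\varphi.
\]
This sequence increases from $g_0=0$ to $g_{n-1}=\lambda$. It satisfies $g_{m-1}+g_m^{-1}=\lambda$ for $m\geq1$, and $g_m\leq1$ whenever $2m\leq n$. Let $m_1,\dots,m_k$ be positive integers with $k\geq1$ and sum at most $n-1$. All of them except possibly the largest satisfy $2m_j\leq n$. Hence
\begin{equation}\label{eq:product}
g_{m_1}\cdots g_{m_k}\leq g_{m_1+\dots+m_k}.
\end{equation}

We hang $G$ from a leaf, and let $r$ be the edge at that leaf. For an edge $e$, let $m(e)$ be the number of edges equal to or below $e$. For $e\neq r$, let $e'$ be the direct successor of $e$ on the cycle at its upper end. The rules
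\[
x(r):=1,\qquad x(e):=g_{m(e)}\,x(e')\quad(e\neq r)
\]
define a positive vector recursively. Indeed, if $e\to c_1\to\cdots\to c_k\to e$ is the cycle at the lower end of $e$, then $x(e)$ determines $x(c_k),\dots,x(c_1)$ in turn. By \eqref{eq:product},
\[
x(c_1)=g_{m(c_1)}\cdots g_{m(c_k)}\,x(e)\leq g_{m(e)-1}\,x(e).
\]
The direct successors of $e$ in $Q_G$ are $e'$ and $c_1$, as far as they exist. For $e\neq r$, the sum of $x$ over them is at most $(g_{m(e)}^{-1}+g_{m(e)-1})x(e)=\lambda x(e)$. For $e=r$, it is at most $g_{n-1}=\lambda x(r)$. Thus $M(Q_G)x\leq\lambda x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brauer}]
Lemmas \ref{lem:brauer-sub} and \ref{lem:brauer-rho} give $\FPdim(A_G)\leq2\cos(\frac{\pi}{n+1})$ for every $G$. The line attains this bound, since its Gabriel quiver has the adjacency matrix of the Dynkin diagram $\mathsf A_n$. As $Q_G$ has an oriented cycle, we have $\FPdim(A_G)\geq1$. Finally, $A_{\mathrm{star}}$ is a cyclic Nakayama algebra, so $\FPdim(A_{\mathrm{star}})=1$ by \cite[Theorem 5.1]{AK25}.
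\end{proof}

\end{document}
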